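\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The tile fusion procedure and the ribbon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion procedure obtains a diagonal matrix element of the symmetric group from a product of solutions of the Yang--Baxter equation, by giving one parameter to each row, column or principal hook of a Young diagram. We give one parameter to each tile in an arbitrary tiling of a skew diagram by connected skew diagrams. We find the exact order of the pole that occurs when two parameters meet, and show that in the absence of such poles the limit is the diagonal matrix element. The row, column, hook and consecutive evaluation procedures all follow, and so do both directions of Grime's ribbon fusion conjecture. We also decide regularity for every other way of equating parameters, and show that the limit along a generic line need not exist. The classification holds for Hecke algebras as well.
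\end{abstract}

\section{Introduction}

The simplest rational solution of the Yang--Baxter equation takes its values in the group algebra of the symmetric group. Jucys \cite{Ju} and Cherednik \cite{C} observed that an ordered product of such solutions yields a multiple of a primitive idempotent when the spectral parameters tend to the contents of a standard tableau. The product is usually singular at that point, so a `fusion procedure' has to say how the point is approached.

One may move the rows or the columns of the diagram rigidly, \cite{N1}, \cite{NT}, or its principal hooks, \cite{Gr1}. One may also evaluate the parameters one after another, \cite{Mo}. These procedures have Hecke algebra versions, \cite{N2}, \cite{Gr2}, \cite{IMO}. Later work has carried them to other diagrams, \cite{GNP}, and to other algebras, most recently in \cite{JKLMZ}. In his thesis Grime asked which other decompositions of a Young diagram may be used, and conjectured an answer for ribbons, \cite[Conjecture 5.5]{Gr3}. We know of no earlier proof of this conjecture. Here we answer the question for all decompositions into connected skew diagrams.

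Section 2 fixes notation and recalls the seminormal form, which is the only result from representation theory that we assume. In Section 3 we prove our main result, Theorem \ref{main}. Earlier proofs for rows, columns and hooks reorder the product until its regularity is visible. We instead read its coefficients as matrix entries, and replace them by homogeneous functions having the same poles.

In Section 4 we deduce the ribbon conjecture. It follows that the hook decomposition is one of many optimal ones: every decomposition of a Young diagram into the least possible number of ribbons gives a fusion procedure. In Section 5 we consider subspaces that do not come from tilings, and in Section 6 we pass to the Hecke algebra.

Our homogeneous operators are those of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro}. The passage to them from the Coxeter generators follows \cite{BK} and \cite{Ro}, and their use for $R$-matrices goes back to \cite{KKK}. One step of our argument, Proposition \ref{two}, amounts to finding the pole order of the $R$-matrix of two skew diagrams. For two equal diagrams this was done by Nazarov and Tarasov \cite{NT}, and Droschl \cite{Dr1}, \cite{Dr2} studies such orders geometrically for general irreducible modules. We claim no priority for the pole order of an isolated pair. We give a direct proof because it also identifies the limit when there is no pole.

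\section{Background}

\subsection{Skew diagrams}

Boxes are points of $\mathbb Z^2$ in matrix coordinates, with $(i,j)\preceq(i',j')$ if $i\leqslant i'$ and $j\leqslant j'$. A \emph{skew diagram} is a finite set of boxes which is convex for this order. The \emph{content} of $(i,j)$ is $j-i$. A \emph{ribbon} is an edgewise connected skew diagram whose boxes have distinct contents. The boxes of $\mathbb Z^2$ of contents $j$ and $j+1$ form a chain, denoted $C_j$.

If a skew diagram $X$ has $m_j$ boxes of content $j$, its \emph{rank} is
\[
\rk X=\sum_j (m_j^2-m_jm_{j+1})=\tfrac12\sum_j(m_j-m_{j+1})^2 .
\]
This is the Durfee rank of \cite{NT}. It is positive unless $X$ is empty.

A \emph{reading} of a skew diagram is a list of its boxes compatible with $\preceq$, that is, a standard tableau. Two consecutive entries of a reading are of one of two sorts. Either they share an edge, their contents differ by $1$, and they cannot be exchanged; or they are incomparable, their contents differ by at least $2$, and exchanging them gives another reading. Any two readings are connected by such exchanges.

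Throughout, $\Lambda$ is a standard tableau whose shape is a skew diagram $\theta$ with $n$ boxes. We name each box by its entry $p$ in $\Lambda$ and write $c_p$ for its content. Thus $e=(1,\dots,n)$ is a reading of $\theta$.

\subsection{The fusion procedure for the symmetric group}

Let $\sigma_k=(k\;\,k{+}1)$ and let $\sigma_0$ be the longest element of $S_n$. If $v_\Lambda$ is the unit vector labelled by $\Lambda$ in Young's orthogonal form of shape $\theta$, the \emph{diagonal matrix element} is $F_\Lambda=\sum_\sigma(v_\Lambda,\sigma v_\Lambda)\,\sigma$. Put $u_p=c_p+z_p$ and
\begin{equation}\label{F}
F_\Lambda(z)=\prod_{p<r}^{\longrightarrow}\Bigl(1-\frac{(p\;r)}{u_p-u_r}\Bigr)
=\prod_{p<r}^{\longrightarrow}\Bigl(\sigma_{r-p}-\frac1{u_p-u_r}\Bigr)\cdot\sigma_0 ,
\end{equation}
with the pairs $(p,r)$ in lexicographic order. The first form is obtained from the second by moving the $\sigma_{r-p}$ to the right. Only differences of the $z_p$ occur, so we work at the origin in place of the line $z_1=\dots=z_n$. The theorem to be generalised is the following.

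\begin{theorem}[Grime]\label{hook}
Let $\theta$ be a Young diagram. Restrict $F_\Lambda(z)$ to the subspace on which $z_p$ is constant along each principal hook. The result is regular at the origin, with value $F_\Lambda$.
\end{theorem}

\subsection{The seminormal form}

A \emph{tiling} $\pi$ of $\theta$ is a partition of its boxes into edgewise connected skew diagrams, called \emph{tiles}. Let $\cP_\pi\subset\C^n$ be the subspace on which $z_p$ has a common value $t_B$ on each tile $B$, and let $K$ be its field of rational functions.

An ordering $\omega=(\omega_1,\dots,\omega_n)$ of the boxes is \emph{$\pi$-standard} if it induces a reading of each tile. Let $s_k\omega$ be $\omega$ with the entries in places $k$ and $k+1$ exchanged. Let $V_\pi$ be the $K$-vector space with basis $v_\omega$ indexed by the $\pi$-standard orderings, and put $v_\omega=0$ for other $\omega$. Then
\begin{equation}\label{semi}
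\sigma_kv_\omega=\delta\, v_\omega+(1+\delta)\,v_{s_k\omega},
\qquad \delta=\frac1{u_r-u_p},\quad p=\omega_k,\ r=\omega_{k+1},
\end{equation}
defines a representation of $S_n$. Indeed, for integers $t_B$ that are far apart this is Young's seminormal form for a skew diagram whose components are translates of the tiles, and such points are Zariski dense. See \cite[Theorem 4.1]{Ra} for this normalisation, in the Hecke algebra case. The seminormal and orthogonal forms differ by a rescaling of the basis, so they have the same diagonal entries.

For an operator $P$ on $V_\pi$, let $\br P_\omega$ be the coefficient of $v_\omega$ in $Pv_\omega$, and let $\br P=\br P_e$. We set
\[
F_\pi^\omega=\sum_{\sigma\in S_n}\br\sigma_\omega\,\sigma^{-1}\in KS_n,\qquad F_\pi=F_\pi^e .
\]

\section{The tile fusion procedure}

For distinct tiles, write $A\lhd B$ if $a\prec b$ for some $a\in A$ and $b\in B$ with $|c_a-c_b|\leqslant1$. By Lemma \ref{order} below, $A\lhd B$ and $B\lhd A$ cannot both hold.

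\begin{definition}
Let $A\lhd B$. A set $X\subset A$ of $l\geqslant1$ boxes is an \emph{overlap} of $A$ and $B$ if some reading of $A$ ends with the boxes of $X$, and some reading of $B$ begins with $l$ boxes having the same sequence of contents. Let $\kappa(A,B)=\kappa(B,A)$ be the largest rank of an overlap. We put $\kappa(A,B)=0$ if there is no overlap, or if the tiles are not related by $\lhd$.
\end{definition}

\begin{theorem}\label{main}
Let $\pi$ be any tiling of the skew diagram $\theta$.
\begin{enumerate}
\item[(i)] If all tiles are ribbons, $F_\pi$ is the restriction of $F_\Lambda(z)$ to $\cP_\pi$. In general, $F_\pi$ is obtained from $F_\Lambda(z)$ by equating the variables in each row of each tile, and then equating the rows of each tile one at a time from the top. Each of these restrictions is well defined.
\item[(ii)] The order of the pole of $F_\pi$ along $t_A=t_B$ is exactly $\kappa(A,B)$.
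\item[(iii)] The function $F_\pi$ is regular at the origin if and only if no two tiles have an overlap. In that case its value there is $F_\Lambda$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $A\lhd B$ be principal hooks. Every reading of either begins with its only box of content $0$. An overlap would therefore be all of $A$, which is longer than $B$. So there is none, and Theorem \ref{hook} follows. Rows and columns are checked in the same way.

Now tile a $4\times4$ square by four $2\times2$ squares. Only the upper left and lower right tiles have overlaps, and the largest has rank $2$. Thus $F_\pi$ has a double pole on one hyperplane through the origin and no other pole there.
\end{example}

\subsection{Proof of the tile fusion procedure}

Our first lemma is a version of a familiar fact about disjoint figures in the plane, compare \cite{GY}.

\begin{lemma}\label{order}
The relation $\lhd$ has no cycles. If some two tiles share an edge, then there are two tiles whose union is a connected skew diagram.
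\end{lemma}

\begin{proof}
The contents of a tile $A$ form an interval, and so does $J_A=\{j: A\cap C_j\neq\emptyset\}$. By convexity $A\cap C_j$ is an interval in the chain $C_j$. So for $j\in J_A\cap J_B$ one of $A\cap C_j$ and $B\cap C_j$ lies wholly before the other. If $j-1$ and $j$ both lie in $J_A\cap J_B$, then both tiles contain a box of content $j$, and the same tile comes first in $C_{j-1}$ and in $C_j$. Hence $A\lhd B$ implies that $A$ comes first in every chain met by both, and there is no cycle of length two.

In a shortest cycle take consecutive terms $A\lhd B\lhd D$ with $j=\max J_B$ as small as possible. Both $J_A$ and $J_D$ meet $J_B$, so both contain $j$. Comparing in $C_j$ gives $A\lhd D$, and hence a shorter cycle. This contradiction proves the first statement.

Draw an arrow $A\to B$ when $A\lhd B$ and the tiles share an edge. As this graph is acyclic, it has an arrow $A\to B$ with no longer path from $A$ to $B$. A saturated chain between two boxes of $A\cup B$ lies in $\theta$. If it entered a third tile, it would produce a cycle or a longer path from $A$ to $B$. So $A\cup B$ is convex, and it is clearly connected.
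\end{proof}

Let $E_{\omega\omega'}$ be the matrix unit sending $v_{\omega'}$ to $v_\omega$. The map
\[
\Phi:\operatorname{End}V_\pi\to KS_n,\qquad \Phi(P)=\sum_\sigma\operatorname{tr}(\sigma P)\,\sigma^{-1},
\]
commutes with left and right multiplication by $S_n$, and $\Phi(E_{\omega\omega})=F^\omega_\pi$.

We regard a matrix entry of a product of generators as a sum over \emph{walks}. The factors are applied from right to left, and each step either \emph{exchanges} two consecutive entries of the ordering or \emph{stays}. The first half of the next proof is the usual description of \eqref{F} as an intertwining operator, see \cite{C} and \cite{LLT}.

\begin{lemma}\label{restrict}
If all tiles are ribbons, $F_\pi$ is the restriction of $F_\Lambda(z)$ to $\cP_\pi$.
\end{lemma}

\begin{proof}
First let every tile be a single box. Put $\bar e=(n,\dots,1)$ and $\gamma=\prod_{p<r}(1+(u_p-u_r)^{-1})$. Apply the second product in \eqref{F}, without $\sigma_0$, to $v_{\bar e}$. The factor labelled $(p,r)$ finds $r$ and $p$ in places $r-p$ and $r-p+1$. By \eqref{semi} it exchanges them and multiplies by $1+(u_p-u_r)^{-1}$. Therefore
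\[
F_\Lambda(z)\,\sigma_0\,E_{\bar ee}=\gamma E_{ee}.
\]
A walk from $\bar e$ to $e$ needs at least $\binom n2$ exchanges, so $\Phi(E_{\bar ee})=\gamma\sigma_0$. Applying $\Phi$ to the last display gives $F_\Lambda(z)=\Phi(E_{ee})$.

Now let $\pi$ be any ribbon tiling. The weight of every step can be restricted to $\cP_\pi$, because the contents in a ribbon are distinct. A walk from $e$ to $e$ which leaves the $\pi$-standard orderings exchanges two boxes of one tile that share an edge, and later exchanges them back. At one of these two steps $\delta=-1$ on $\cP_\pi$, so the walk has weight zero. The remaining walks compute $F_\pi$.
\end{proof}

We next study $F_\pi$ near a point $t^0\in\cP_\pi$. Let $\cO\subset K$ be the ring of functions regular at $t^0$. For $p\in B$ write
\[
u_p=\chi_p+x_p,\qquad \chi_p=c_p+t_B^0,\qquad x_p=t_B-t_B^0 ,
\]
and call $\chi_p$ the \emph{colour} of $p$. Two colours are \emph{neighbouring} if their difference is $\pm1$, and \emph{distant} if it is not $0$ or $\pm1$. Let $I_\omega\subset K$ be the $\cO$-module generated by the coefficients of $F^\omega_\pi$. The pole order of $F_\pi^\omega$ along a hyperplane through $t^0$ is the largest pole order in any set of generators of $I_\omega$.

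\begin{lemma}\label{distant}
If $\omega$ is $\pi$-standard and $\omega_k,\omega_{k+1}$ have distant colours, then $s_k\omega$ is $\pi$-standard, $I_{s_k\omega}=I_\omega$, and
\begin{equation}\label{move}
(1-\delta^2)\,F_\pi^{s_k\omega}=(\sigma_k-\delta)\,F_\pi^\omega\,(\sigma_k-\delta).
\end{equation}
\end{lemma}

\begin{proof}
Boxes of one tile that share an edge have neighbouring colours, which gives the first claim. By \eqref{semi}, the identity \eqref{move} holds with the diagonal matrix units in place of the two functions, and we apply $\Phi$. Finally $\delta\in\cO$, and $(\sigma_k-\delta)(\sigma_k+\delta)=1-\delta^2$ is a unit of $\cO$.
\end{proof}

With $p=\omega_k$ and $r=\omega_{k+1}$ as before, define $K$-linear operators
\begin{equation}\label{psi}
\psi_kv_\omega=
\begin{cases}
(v_\omega+v_{s_k\omega})/(x_r-x_p)&\text{if }\chi_r=\chi_p,\\
(x_r-x_p)\,v_{s_k\omega}&\text{if }\chi_r=\chi_p-1,\\
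v_{s_k\omega}&\text{otherwise.}
\end{cases}
\end{equation}
We speak of steps of the first, second and third \emph{kind}. A walk can stay only at a step of the first kind. So all walks for a given word and starting point pass through the same sequences of colours, and their steps are of the same kinds.

Choose any reduced word $\sigma_{k_1}\cdots\sigma_{k_l}$ for each $w\in S_n$, and put $\psi_w=\psi_{k_1}\cdots\psi_{k_l}$. Then $\br{\psi_w}_\omega=0$ unless $w$, acting on places, fixes the sequence of colours of $\omega$.

Let $\cA$ be the ring of families $f=(f_{\mathbf i})$ of rational functions in $n$ variables, regular at the origin, where $\mathbf i$ runs over the rearrangements of $(\chi_1,\dots,\chi_n)$. If $\omega$ has sequence of colours $\mathbf i$, put $f(\omega)=f_{\mathbf i}(x_{\omega_1},\dots,x_{\omega_n})\in\cO$. Then $\cA$ acts on $V_\pi$ by $fv_\omega=f(\omega)v_\omega$.

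\begin{proposition}\label{change}
There are $f_{\sigma w},g_{w\sigma}\in\cA$, depending only on the colours and the chosen reduced words, such that on $V_\pi$
\[
\sigma=\sum_w\psi_wf_{\sigma w},\qquad \psi_w=\sum_\sigma\sigma g_{w\sigma}.
\]
In each sum the coefficient with $\sigma=w$ is invertible, and all other terms involve shorter permutations. In particular, the functions $\br{\psi_w}_\omega$ generate $I_\omega$.
\end{proposition}

\begin{proof}
Comparing \eqref{semi} with \eqref{psi} gives $\sigma_k=\psi_k\beta_k+\alpha_k$. In the three cases of \eqref{psi}, the pair $(\beta_k(\omega),\alpha_k(\omega))$ is
\begin{equation}\label{ab}
(1+x_r-x_p,\,-1),\qquad(\delta,\,\delta),\qquad(1+\delta,\,\delta).
\end{equation}
Thus $\alpha_k,\beta_k\in\cA$ and $\beta_k$ is invertible. For $f\in\cA$ we also have $f\psi_k=\psi_kf'+f''$. Here $f'(\omega)=f(s_k\omega)$, while $f''(\omega)$ is $(f(\omega)-f(s_k\omega))/(x_r-x_p)$ in the first case and $0$ otherwise. Divided differences preserve regularity at the origin, so $f',f''\in\cA$.

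By these two relations, any word in the $\sigma_k$, reduced or not, equals the same word in the $\psi_k$ times a unit of $\cA$, plus shorter words in the $\psi_k$ with right coefficients in $\cA$. By induction on $l$, every word of length $l$ in the $\psi_k$ is then a right $\cA$-combination of permutations of length at most $l$. This gives the second expansion, and inverting that triangular system gives the first. We have used only the Coxeter relations and the two relations above, and these depend only on the colours.
\end{proof}

\begin{proposition}\label{two}
The order of the pole of $F_\pi$ along $t_A=t_B$ is $\kappa(A,B)$.
\end{proposition}

\begin{proof}
Name the tiles so that $B\lhd A$ does not hold, and put $m=|A|$, $m'=|B|$ and $t=t_A-t_B$. Choose $t^0$ with $t_A^0=t_B^0$ and with all other differences of coordinates non-integral. Call a $\pi$-standard ordering \emph{separated} if it lists $A$ first, then $B$, and then the other boxes. Sorting $e$ into this form exchanges only distant colours. So by Lemma \ref{distant} we obtain a separated $\omega$ with $I_\omega=I_e$. By further exchanges of distant colours, we may prescribe the readings of $A$ and $B$ in $\omega$.

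\emph{(i) The upper bound.} A permutation fixing the colours of $\omega$ preserves the set of the first $m+m'$ places. It therefore has a double coset factorisation $w=w_1d_lw_2$ in which lengths add. Here $w_1,w_2\in S_m\times S_{m'}\times S_{n-m-m'}$, and $d_l$ interchanges the places $m-l+s$ and $m+s$ for $s=1,\dots,l$. Choose reduced words according to these factorisations.

For $k\ne m,m+m'$ the operator $\psi_k$ does not mix separated orderings with the others. On a separated ordering it makes no step of the first kind, and it is zero if the two colours are neighbouring. So it either kills the basis vector or exchanges two entries with weight $1$. Hence if $l=0$ then $\br{\psi_w}_\omega=0$ for $w\neq1$. If $l\geqslant1$, then $\br{\psi_w}_\omega$ is either zero or the coefficient of $v_{\omega''}$ in $\psi_{d_l}v_{\omega'}$, for some separated $\omega'$ and $\omega''$.

Suppose that this coefficient is not zero. Then the last $l$ boxes of $A$ in $\omega''$ have the same sequence of contents as the first $l$ boxes of $B$ in $\omega'$, so they form an overlap $X$. Let $X$ have $m_j$ boxes of content $j$. The first $m-l$ colours are unchanged, so each of the two segments interchanged by $d_l$ has $m_j$ entries of content $j$. Every walk thus has $\sum m_j^2$ steps of the first kind, of weight $\pm t^{-1}$, and $\sum m_jm_{j+1}$ steps of the second kind, of weight $\pm t$ or $0$. Therefore $\br{\psi_w}_\omega\in\mathbb Z\,t^{-\rk X}$.

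By Proposition \ref{change} the pole has order at most $\kappa(A,B)$. We have also shown that, for these reduced words,
\begin{equation}\label{vanish}
\kappa(A,B)=0\quad\Longrightarrow\quad\br{\psi_w}_\omega=0\ \text{ for all }w\ne1 .
\end{equation}

\emph{(ii) The lower bound.} Let $X$ be an overlap. Take $\omega$ in which $A$ ends with the boxes $a_1,\dots,a_l$ of $X$ and $B$ begins with $b_1,\dots,b_l$, where $a_s$ and $b_s$ have equal contents. Use the reduced word for $d_l$ made of $l$ rounds, in which round $s$ applies $\psi_{m+s-1},\psi_{m+s-2},\dots,\psi_{m-l+s}$ in turn. We claim that exactly one walk from $\omega$ to $\omega$ has non-zero weight, and that before round $s$ the $2l$ places concerned read
\[
a_1,\dots,a_{s-1},\quad b_1,\dots,b_{s-1},\quad a_s,\dots,a_l,\quad b_s,\dots,b_l .
\]

Assume this form for some $s$. Later rounds do not touch place $m-l+s$, so round $s$ must bring $a_s$ there. The round begins by moving $b_s$ to the left. If $b_s$ is exchanged with $a_s$, then $a_s$ is left behind. If the walk first stays at $a_i$ with $i>s$, then $a_i$ moves on in place of $b_s$, and $a_i$ lies on the diagonal of $a_s$. By convexity, the boxes directly above and to the left of $a_i$ belong to $A$, and they are read after all earlier boxes of that diagonal. So $a_i$ meets a box of $A$ of neighbouring colour before it can stay again, and the walk vanishes.

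The first stay is therefore at $a_s$, and after it $a_s$ must be exchanged with each of $b_{s-1},\dots,b_1$. This gives the displayed form for $s+1$. Every step of this walk involves one box of $A$ and one of $B$, so its weight is not zero. Counting the kinds of steps as before, we find $\br{\psi_{d_l}}_\omega=\pm t^{-\rk X}$, and this function lies in $I_\omega=I_e$.
\end{proof}

\begin{proposition}\label{merge}
Suppose that $\kappa(A,B)=0$ and that $A\cup B$ is a connected skew diagram. Let $\pi'$ be the tiling obtained by uniting $A$ and $B$. Then the restriction of $F_\pi$ to $t_A=t_B$ is $F_{\pi'}$.
\end{proposition}

\begin{proof}
Take $t^0$, $\omega$ and the reduced words from part (i) of the last proof. The point $t^0$ lies in $\cP_{\pi'}$, and the colours are the same for both tilings. Since $\omega$ is reached from $e$ by exchanging distant colours, it is $\pi'$-standard.

In $V_\pi$ we have $\br{\psi_w}_\omega=0$ for $w\neq1$, by \eqref{vanish}. The same holds in $V_{\pi'}$, because consecutive entries of a $\pi'$-standard ordering never have equal colours, so that no walk stays. By Proposition \ref{change}, in both modules $\br\sigma_\omega=f_{\sigma1}(\omega)$, with the same family $f_{\sigma1}$. Hence $F^\omega_\pi$ and $F^\omega_{\pi'}$ are regular and equal at $t^0$. By \eqref{move} so are $F_\pi$ and $F_{\pi'}$. The points $t^0$ in question are Zariski dense in $\cP_{\pi'}$.
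\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Proposition \ref{two}.

For (i), the ribbon case is Lemma \ref{restrict}. In general, apply that lemma to the tiling by the rows of the tiles. Let $A$ be the union of the top few rows of a tile and $B$ the next row. Then $A$ and $A\cup B$ are connected skew diagrams, and $A\lhd B$. The first box of $B$ has smaller content than every box of $A$, so $\kappa(A,B)=0$. Thus Proposition \ref{merge} applies at each stage.

For (iii), the denominators in $F_\pi$ are products of factors $t_A-t_B+i$ with $i\in\mathbb Z$. So the criterion for regularity follows from (ii). We find the value by induction on the number of tiles. If no two tiles share an edge, they are the components of $\theta$. Then \eqref{semi} at the origin is the seminormal form of $\theta$, and the value is $F_\Lambda$. Otherwise Lemma \ref{order} provides two tiles to which Proposition \ref{merge} applies. The resulting $F_{\pi'}$ is a restriction of $F_\pi$, so it is regular at the origin and has the same value there. By induction this value is $F_\Lambda$.
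\end{proof}

We also obtain Molev's procedure \cite{Mo}, with an order of evaluation that need not be related to $\Lambda$.

\begin{corollary}\label{consec}
List the boxes of $\theta$ as $p_1,\dots,p_n$ so that every initial segment is a connected skew diagram. Then the consecutive evaluations of $F_\Lambda(z)$ at $z_{p_1}=0,\dots,z_{p_n}=0$ are well defined and give $F_\Lambda$.
\end{corollary}

\begin{proof}
Let $A$ be an initial segment and $b$ the next box. If $A\lhd\{b\}$, an overlap is a maximal box $a\prec b$ of $A$ on the diagonal of $b$. But the box to the right of $a$ lies in $A$, since $A\cup\{b\}$ is convex. So there is no overlap, and the case $\{b\}\lhd A$ is symmetric. Now apply Proposition \ref{merge} repeatedly, starting from the tiling by single boxes.
\end{proof}

\section{The ribbon fusion procedure}

We traverse each ribbon in order of increasing content, so that each step goes right or up. For ribbons $A\lhd B$, let $a_j$ and $b_j$ be their boxes of content $j$. The following term is borrowed from the study of lattice paths, \cite{PPS}, \cite{Mc}.

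\begin{definition}
A \emph{kiss} of ribbons $A\lhd B$ is an interval $[k,l]$ of contents common to both, with $k\leqslant l$, such that
\begin{enumerate}
\item[(i)] $A$ and $B$ take the same steps from content $k$ to content $l$;
\item[(ii)] $A$ does not contain the box below $a_k$, nor $B$ the box to the left of $b_k$;
\item[(iii)] $A$ does not contain the box to the right of $a_l$, nor $B$ the box above $b_l$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{kiss}
For ribbons $A\lhd B$, the number $\kappa(A,B)$ is the number of kisses.
\end{lemma}

\begin{proof}
In a reading of a ribbon, content $j$ precedes $j+1$ exactly when the step between them goes right, and there are no other constraints. So a non-empty set $J$ of common contents comes from an overlap precisely when three conditions hold: the ribbons take the same steps within $J$, the set $\{a_j:j\in J\}$ is closed upwards for $\preceq$ in $A$, and $\{b_j:j\in J\}$ is closed downwards in $B$. Equivalently, every maximal interval of $J$ is a kiss. The rank of the overlap is the number of these intervals.

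By (ii) and (iii), a kiss is a maximal interval satisfying (i), so distinct kisses are disjoint. They are not adjacent either. If one ended at $l$ and another began at $l+1$, the step of $A$ from $a_l$ could go neither right nor up. Hence the union of all kisses gives the largest rank.
\end{proof}

We now recall the valid diagrams of \cite[Definition 5.4]{Gr3}. Join some pairs of adjacent boxes of $\theta$ by lines, and let $\cP$ be the subspace on which joined boxes have equal variables. A \emph{singularity} of degree $h\geqslant1$ is a pair of boxes $a$ and $b=a+(h,h)$. Its type records which of four lines are present. We write N and W for the lines from $a$ to the boxes on its right and below it, and E and S for the lines from $b$ to the boxes above it and on its left. Grime's numbering is
\[
\begin{array}{c|ccccccccc}
\text{type}&0&1&2&3&4&5&6&7&15\\ \hline
\text{lines}&\rm WE&\rm W&\rm WN&\rm N&\rm SN&\rm S&\rm SE&\rm E&\text{none}
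\end{array}
\]
and types $8$ to $14$ are those containing both N and E, or both W and S.

An \emph{excluded union} is a sequence of at least two singularities of equal degree, each obtained from the previous one by a step right or up, with the following types.
\begin{itemize}
\item The first has type $3$ or $7$, according as the step after it is right or up.
\item The last has type $5$ or $1$, according as the step before it is right or up.
\item Each of the others has type $4$, $6$, $2$ or $0$, according as the steps before and after it are (right, right), (right, up), (up, right) or (up, up).
\end{itemize}
The diagram of lines is \emph{valid} if it has no singularity of degree $1$ and type $8$ to $14$, no singularity of type $15$, and no excluded union. For Young diagrams the next statement is \cite[Conjecture 5.5]{Gr3}.

\begin{theorem}\label{ribbon}
The restriction of $F_\Lambda(z)$ to $\cP$ is defined and regular at the origin if and only if the diagram is valid. Its value is then $F_\Lambda$.
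\end{theorem}

\begin{proof}
Suppose that $(a,b)$ has degree $1$ and type $8$ to $14$. Then $\cP$ lies in the hyperplane $z_a=z_b$. By Theorem \ref{main}(ii) for single boxes, $F_\Lambda(z)$ has a pole on this hyperplane, so the restriction is not defined. This case was already noted in \cite{Gr3}.

Otherwise every box is joined to at most one box on each neighbouring diagonal. The connected components are then ribbons, and $\cP=\cP_\pi$ for a ribbon tiling $\pi$. By Theorem \ref{main} and Lemma \ref{kiss}, it remains to match the kisses with the other forbidden configurations.

Given a kiss $[k,l]$, consider the singularities $(a_j,b_j)$ for $k\leqslant j\leqslant l$. They have equal degrees. A common step right from $j$ to $j+1$ means N at $j$ and S at $j+1$. A common step up means E at $j$ and W at $j+1$. Condition (ii) says that neither W nor S occurs at $k$, and condition (iii) says that neither N nor E occurs at $l$. By the table, this is a singularity of type $15$ if $k=l$, and an excluded union if $k<l$. Conversely, the lines in an excluded union join the first boxes of its singularities into one path and the second boxes into a parallel path. Its end types give (ii) and (iii), as does type $15$ for a single singularity.
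\end{proof}

This proof neither uses nor establishes the auxiliary statement on orderings of the product, \cite[Conjecture 5.6]{Gr3}.

A ribbon tiling is an \emph{outside decomposition}, \cite{HG}, if every ribbon starts on the left or bottom perimeter of $\theta$ and ends on the right or top perimeter.

\begin{corollary}\label{minimal}
The restriction of $F_\Lambda(z)$ to $\cP_\pi$ is regular at the origin, with value $F_\Lambda$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi$ is an outside decomposition of a skew diagram;
\item[(ii)] $\theta$ is a Young diagram with $d$ boxes on the main diagonal, and $\pi$ is any tiling by $d$ ribbons.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $[k,l]$ is a kiss, with $b_l=a_l+(h,h)$. Strictly between $a_l$ and $b_l$ in $C_l$ lie $h$ boxes of content $l+1$ and $h-1$ boxes of content $l$. None of the former follows $a_l$ or $b_l$ in a ribbon. So one of them starts a ribbon, although its left and lower neighbours both lie in $\theta$. This is impossible in case (i). In the same way, some ribbon ends at content $k-1$. In case (ii) every ribbon meets the main diagonal, so $l+1\leqslant0\leqslant k-1$, which contradicts $k\leqslant l$.
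\end{proof}

Part (i) corrects a remark in \cite[Section 5.1]{Gr3} that some outside decompositions fail. The tilings in part (ii) are the minimal border strip decompositions of \cite{St}. Each uses exactly as many parameters as the hook fusion procedure, and no ribbon tiling uses fewer. The $d\times d$ square has $(d!)^2$ of them, since a diagonal of length $i-1$ can be attached to its neighbour of length $i$ in $i$ ways.

\section{Other subspaces}

\subsection{Arbitrary identifications of the parameters}

Partition the boxes of $\theta$ into arbitrary \emph{blocks}, not necessarily connected, and put $z_p=t_A$ for $p$ in the block $A$. As we have seen, $F_\Lambda(z)$ can be restricted to this subspace exactly when the contents in each block are distinct. Assume that they are, and again write $a_j,b_j$ for the boxes of content $j$ in two blocks $A,B$.

Call common contents $j$ and $j+1$ \emph{linked} if, in the chain $C_j$, the four boxes alternate in content and the two boxes of one block precede the two of the other. A \emph{kiss} is now an interval $[k,l]$ of common contents in which consecutive contents are linked, and which satisfies two end conditions: no box of $A\cup B$ of content $k-1$ lies between $a_k$ and $b_k$, and none of content $l+1$ lies between $a_l$ and $b_l$. For ribbons this is the earlier notion. Each kiss is a maximal linked interval, so distinct kisses are disjoint.

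\begin{theorem}\label{flats}
The restriction of $F_\Lambda(z)$ has a pole along $t_A=t_B$ whose order is the number of kisses of $A$ and $B$. It is regular at the origin if and only if no two blocks have a kiss.
\end{theorem}

\begin{proof}
We apply Proposition \ref{change} to the tiling by single boxes. Take a point of our subspace at which $t=t_A-t_B$ vanishes and all other differences of block parameters are non-integral. The permutations fixing the colours of $e$ are the $w_J=\prod_{j\in J}(a_j\;b_j)$, where $J$ is a set of common contents.

Let $p_j<r_j$ be the numbers $a_j,b_j$ in increasing order. Form $\omega^-$ from $e$ by moving $r_j$ to just after $p_j$, for every $j\in J$. Form $\omega^+$ by instead moving $p_j$ to just before $r_j$. For either sign, take a shortest sequence of exchanges from $e$ to $\omega^\pm$, exchange the $|J|$ adjacent pairs, and then apply the first sequence backwards. This is a word for $w_J$.

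Both words are reduced, as we see by counting inversions. A fixed entry inside $[p_j,r_j]$ contributes one inversion to $\omega^\pm$ and two to $w_J$. Two crossing intervals contribute one and two, and two nested intervals contribute two and four. The only other inversions of $w_J$ are the pairs $(p_j,r_j)$.

Equal colours meet only in the $|J|$ middle steps, where a closed walk must stay. So for either word
\begin{equation}\label{mono}
\br{\psi_{w_J}}=\pm\prod(x_p-x_r)\Big/\prod_{j\in J}(x_{a_j}-x_{b_j}),
\end{equation}
where the numerator runs over the inversions of $\omega^\pm$ with neighbouring colours. These inversions lie in $A\cup B$. On our subspace a factor becomes $0$ if its two boxes are in one block, and $\pm t$ otherwise.

The numerator has factors only when a box $p\in A\cup B$ of content $j'=j\pm1$ lies between $p_j$ and $r_j$ for some $j\in J$. There are three cases.

\emph{(i)} If $j'\notin J$, then $p$ is inverted with $r_j$ in $\omega^-$ and with $p_j$ in $\omega^+$. One of these is in the block of $p$, so one of the two words gives zero.

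\emph{(ii)} If $j'\in J$ and the two intervals are nested, then the moving end of the outer interval is inverted with both ends of the inner one. Again we get zero.

\emph{(iii)} If $j'\in J$ and the intervals cross, then only the middle two of the four boxes are inverted. The factor is $\pm t$ if $j$ and $j'$ are linked, and zero otherwise.

Thus, unless $J$ is a union of kisses, we may choose the word so that \eqref{mono} restricts to zero. If $J$ is a union of $i$ kisses, the numerator has $|J|-i$ factors, one for each link, and \eqref{mono} restricts to $\pm t^{-i}$. This gives the order of the pole. The last statement follows as in Theorem \ref{main}(iii).
\end{proof}

We have not determined whether the value is always $F_\Lambda$ when there are no kisses and some block is disconnected.

\subsection{Generic lines}

One might hope to avoid all conditions by approaching the origin along a generic line. For large diagrams this can fail.

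\begin{proposition}
Let $\theta$ be the rectangle with $6$ rows and $8$ columns. For generic $\zeta\in\C^{48}$, the function $F_\Lambda(s\zeta)$ has a pole at $s=0$.
\end{proposition}

\begin{proof}
Use the tiling by single boxes, at the origin. Let $w$ be an involution preserving contents. Let it have $N_0$ inversions between equal contents and $N_1$ between neighbouring contents. The sequence of colours returns to its initial value, so exactly half of the latter $N_1$ steps are of the second kind. Hence $\br{\psi_w}$ is homogeneous of degree $N_1/2-N_0$.

We claim that $\br{\psi_w}\neq0$. Choose a point $z^0$ with $z^0_p=z^0_{w(p)}$ for all $p$ and with all other differences non-integral. Choose it also so that every $g_{w\sigma}(e)$ is regular there and $g_{ww}(e)$ is not zero. This is possible because both conditions hold at the origin. Let $\psi'$ denote the operators attached to $z^0$. Using Proposition \ref{change} at both points gives
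\[
\br{\psi_w}=\sum_y h_y\br{\psi'_y},
\]
with all $h_y$ regular at $z^0$ and $h_w(z^0)\ne0$. No two colours at $z^0$ are neighbouring. So $\br{\psi'_y}$ is zero unless $y$ is a product of some of the transpositions $(p\;r)$ of $w$, and then it is $\pm\prod(z_p-z_r)^{-1}$ over those transpositions. Multiply the display by $\prod(z_p-z_r)$ over all transpositions of $w$, and evaluate at $z^0$. The result is $\pm h_w(z^0)$, which proves the claim.

The diagonals of contents $0$, $1$ and $2$ each have six boxes. Let $w$ reverse diagonal $1$, reverse the first three and the last three boxes of each of diagonals $0$ and $2$, and fix all other boxes. Then $N_0=6+15+6=27$. Reading down diagonal $0$, its boxes form $2,0,2,2,0,2$ inversions with diagonal $-1$, and $2,2,2,4,4,4$ with diagonal $1$. The boxes of diagonal $2$ form $4,4,4,2,2,2$ inversions with diagonal $1$, and $2,0,2,2,0,2$ with diagonal $3$. So $N_1=52$, and $\br{\psi_w}$ is non-zero of degree $-1$. It therefore has a pole at the origin along a generic line. It is a combination of the coefficients of $F_\Lambda(z)$ with multipliers regular at the origin, so one of those coefficients has a pole too.
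\end{proof}

\section{The tile fusion procedure for Hecke algebras}

Let $H_n$ be the algebra over $\C(q)$ generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_k-q)(T_k+q^{-1})=0$. It has the usual basis $T_\sigma$, and we write $T_0=T_{\sigma_0}$. Now put $u_p=q^{2c_p}z_p$ and, as in \cite{N2} and \cite{Gr2},
\[
F_\Lambda(z)=\prod_{p<r}^{\longrightarrow}\Bigl(T_{r-p}+\frac{q-q^{-1}}{u_p^{-1}u_r-1}\Bigr),
\]
with the pairs in the order $(1,2),(1,3),(2,3),(1,4),\dots$. The seminormal form, \cite[Theorem 4.1]{Ra}, becomes
\begin{equation}\label{qsemi}
T_kv_\omega=\delta\,v_\omega+(q^{-1}+\delta)\,v_{s_k\omega},\qquad\delta=\frac{(q-q^{-1})\,u_r}{u_r-u_p},
\end{equation}
where $p=\omega_k$ and $r=\omega_{k+1}$. Define $F_\pi$ by $F_\pi T_0=\sum_\sigma\br{T_\sigma}T_{\sigma^{-1}}$. Define $F_\Lambda\in H_n$ by the same formula in the seminormal representation of shape $\theta$, where all $z_p=1$.

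\begin{theorem}
Theorems \ref{main}, \ref{ribbon} and \ref{flats} and Corollaries \ref{consec} and \ref{minimal} hold for $H_n$, with the origin replaced by the point $z_1=\dots=z_n=1$.
\end{theorem}

\begin{proof}
We check each place where the defining relations were used.

The bases $T_\sigma$ and $T_{\sigma^{-1}}$ are dual for the standard symmetrising trace. So $\Phi(P)=\sum\operatorname{tr}(T_\sigma P)T_{\sigma^{-1}}$ is a map of $H_n$-bimodules. As in Lemma \ref{restrict}, the factor labelled $(p,r)$ meets $r,p$ in places $r-p,r-p+1$, and there it equals $T_{r-p}-\delta$. Hence $F_\Lambda(z)E_{\bar ee}=\gamma E_{ee}$ and $\Phi(E_{\bar ee})=\gamma T_0$, where $\gamma$ is the product of the weights $q^{-1}+\delta$. This gives $F_\Lambda(z)T_0=\Phi(E_{ee})$. The weight $q^{-1}+\delta$ vanishes when $u_r=q^{-2}u_p$, which gives the rest of that lemma.

At a point $t^0$ with non-zero coordinates, put $\chi_p=q^{2c_p}t_B^0$ and $x_p=t_B/t_B^0-1$ for $p\in B$. Colours are neighbouring if their ratio is $q^{\pm2}$, and distant if it is not $1$ or $q^{\pm2}$. Non-integral differences are replaced by ratios outside $q^{2\mathbb Z}$. The identity behind Lemma \ref{distant} is now
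\[
(T_k-\delta)\,E_{\omega\omega}\,(T_k-\delta)=(q^{-1}+\delta)(q-\delta)\,E_{s_k\omega,s_k\omega}.
\]
For distant colours, both $T_k-\delta$ and the scalar on the right are regular and invertible at $t^0$.

Define $\psi_k$ by \eqref{psi}, with $\chi_r=q^{-2}\chi_p$ as the second case. By \eqref{qsemi} we have $T_k=\psi_k\beta_k+\alpha_k$, where the pairs \eqref{ab} are replaced by
\[
\bigl(q(1+x_r)-q^{-1}(1+x_p),\,-q^{-1}\bigr),\quad
\Bigl(\frac1{q^{-1}(1+x_r)-q(1+x_p)},\,\delta\Bigr),\quad
(q^{-1}+\delta,\,\delta).
\]
Again $\alpha_k,\beta_k\in\cA$ and $\beta_k$ is invertible. A word of length $l$ in the $T_k$ is a linear combination of the $T_\sigma$ with $\sigma$ of length at most $l$. So the proof of Proposition \ref{change} applies.

Finally, the denominators are products of factors $t_A-q^{2i}t_B$, and such a factor vanishes at $(1,\dots,1)$ only for $i=0$. All the remaining arguments use only these facts, the formula \eqref{psi} and the combinatorics of the diagram.
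\end{proof}

Taking the tiling of a Young diagram by rows shows that $F_\Lambda$ is the element constructed in \cite{N2}. Taking principal hooks recovers the fusion procedure of \cite{Gr2}.

\end{document}
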